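# A short proof of the Luzzi–Vehkalahti–Ling theorem on almost universal wiretap codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luzzi, Vehkalahti and Ling proved that a nested lattice code is reliable and strongly secret on fading MIMO wiretap channels when the fine lattice and the dual of the coarse lattice have large minimum determinant. We give a short, self-contained proof for the same codes and the same rates. It rests on one inequality: a wide Gaussian test function has essentially no larger mean on the codeword than on a continuous Gaussian input. Secrecy, reliability and the power constraint follow from three choices of test function. The only tool quoted from lattice theory is Poisson summation.

## 1. The theorem

Fix the number $n$ of transmit antennas. The number $k$ of fading blocks tends to infinity, possibly along a subsequence. Put $N=n^2k$.

Let $\mathcal V$ be the space of complex block-diagonal matrices with $k$ blocks of size $n\times n$. It is a Euclidean space of real dimension $2N$ with inner product $\langle x,y\rangle=\operatorname{Re}\operatorname{tr}(x^\dagger y)$. All lattices have full rank. A lattice $L\subset\mathcal V$ has covolume $V(L)$, dual $L^*$, and *normalized minimum determinant*
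$$\delta(L)=V(L)^{-1/(2n)}\inf_{v\in L\setminus\{0\}}|\det v| .$$
For $n=1$ this is the normalized product distance.

**Channel.** Bob and Eve receive
$$Y=H_bX+W_b,\qquad Z=H_eX+W_e .$$
The channel and noise matrices are block diagonal, with $k$ blocks of size $n_b\times n$ for Bob and $n_e\times n$ for Eve. The noise blocks have i.i.d. $\mathcal{CN}(0,1)$ entries. The fading $\mathbf H=(H_b,H_e)$, the noise, and the message–codeword pair $(M,X)$ are mutually independent. Bob knows $H_b$, and Eve knows $\mathbf H$. Write
$$C(H)=\tfrac1k\ln\det(I+H^\dagger H).$$

This is the model of [1] with the input divided by $\sqrt{P/n}$ and each output divided by its noise standard deviation. The signal-to-noise ratios are thus absorbed into $H_b$ and $H_e$, and power $P$ corresponds to $\mathbb E\|X\|^2=N$.

**Code** [1, 2]. Take lattices $\Lambda_e\subset\Lambda_b\subset\mathcal V$ with
$$V(\Lambda_e)=(\pi e)^Ne^{-nkR'},\qquad V(\Lambda_b)=(\pi e)^Ne^{-nk(R+R')}. \tag{1}$$
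The messages are the $e^{nkR}$ cosets $m\in\Lambda_b/\Lambda_e$. To send $m$, Alice transmits a random point $X_m$ of that coset, choosing $x\in m$ with probability proportional to $e^{-\|x\|^2}$.

**Theorem** (Luzzi–Vehkalahti–Ling). *Suppose that*
$$\liminf_k\delta(\Lambda_b)^{2/k}\ge d_b>0,\qquad \liminf_k\delta(\Lambda_e^*)^{2/k}\ge d_e>0,$$
*and that for every $\gamma>0$,*
$$\mathbb P\{C(H_b)<C_b-\gamma\}\to0,\qquad k\,\mathbb P\{C(H_e)>C_e+\gamma\}\to0. \tag{2}$$
*Suppose also that*
$$R'>C_e+n\ln\frac{ne}{\pi}-\ln d_e,\qquad R+R'<C_b-n\ln\frac{4n}{\pi e}+\ln d_b. \tag{3}$$
*Then the following hold, uniformly over messages $m$ and over distributions of $M$.*

- **(a) Reliability.** *Bob's error probability given $M=m$ tends to $0$.*
- **(b) Strong secrecy.** *$\mathbb I(M;Z,\mathbf H)\to0$.*
- **(c) Semantic security.** *The law of $(Z,\mathbf H)$ given $M=m$ is within total variation distance $o(1)$ of a law that does not depend on $m$.*
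- **(d) Power and auxiliary rate.** *$\mathbb E\|X_m\|^2/N\to1$, and the entropy satisfies $\mathbb H(X_m)/(nk)\to R'$.*

An $R'$ satisfying (3) exists whenever
$$R<C_b-C_e-2n\ln\frac{2n}{\pi}+\ln(d_bd_e). \tag{4}$$
By (c), Eve guesses any function $f(M)$ with probability at most $\max_y\mathbb P\{f(M)=y\}+o(1)$, which is the usual form of semantic security.

The statement contains both versions of the main theorem of [1]: Theorem V.2 (MIMO) and, for $n=1$, Theorem III.6 (single antenna).

## 2. Previous work and what is new

The only earlier proof I know is that of [1], which builds on Ling, Luzzi, Belfiore and Stehlé [2]. Related papers [3, 4, 5] take the same route to secrecy, from the flatness factor of the faded lattice through variational distance to mutual information. Campello, Ling and Belfiore [3] obtain a smaller gap, $n$ nats, using random lattices on static compound channels. That result does not contain the theorem above, which covers time-varying fading and every lattice pair with the stated determinants.

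**The contribution here is a simpler proof; the rates are those of [1].** The proof in [1] pushes the lattice through the channel and analyses each receiver with separate tools. We leave the lattice at the channel input and put the channel into a test function $\varphi$. One inequality, Lemma 2, then serves all three parts.

| Part | Steps of [1] that are replaced | Test function |
|---|---|---|
| Secrecy | Linear images of discrete Gaussians; a correlated version of Regev's convolution lemma; the smoothing parameter of the faded lattice; conversion of variational distance to mutual information [2, Lemma 2]; a QR reduction when $n_e>n$ | Eve's likelihood |
| Reliability | MMSE-GDFE preprocessing by QR decomposition; a subgaussianity lemma; analysis of a signal-dependent equivalent noise | $e^{\langle x,v\rangle}$ |
| Power and entropy | Moment and entropy estimates [2, Lemmas 6 and 7]; a second flatness estimate | $e^{t\Vert x\Vert^2}$ |

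No channel matrix is inverted or factored. So the hypothesis $n_b,n_e\ge n$ of [1] is not needed, and singular channels are allowed. (In its compound model, [3] removes the restriction on $n_e$ by a separate reduction.)

Several ingredients are known.

- Lemma 1 combines the usual determinant bound [6] with Banaszczyk's argument [7], in the concise form found in [8, 9]. The paper [1] quotes Banaszczyk's inequality; we prove the case we need.
- Comparing coset sums with integrals is the smoothing principle of Micciancio and Regev [10].
- Special cases of Lemma 2 underlie [11, Claim 3.9] and [12, Lemma 2.8].
- For invertible channels, a pointwise bound on Eve's density already follows from [1, Appendix A] or [3, Lemma 1]. Both papers weaken it to a variational distance bound. We use it directly.
- Bob's decision rule is the one used in [1].

The whole proof is Section 3. Sections 4 and 5 derive consequences, including the explicit gap to capacity.

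## 3. Proof

### 3.1 Gaussian sums

For Hermitian $A\in\mathcal V$, write $A[x]=\langle x,Ax\rangle$. For positive definite $A$ and a lattice $L$, put
$$\Delta(A)=(\det A)^{1/(nk)},\qquad \mu(L)=\inf_{v\in L\setminus\{0\}}|\det v|^{2/(nk)}=\delta(L)^{2/(nk)}\,V(L)^{1/N}.$$
The Poisson summation formula states that, for every $u\in\mathcal V$,
$$V(L)\sum_{v\in L}e^{-A[v+u]}=\Big(\int_{\mathcal V}e^{-A[x]}\,dx\Big)\sum_{w\in L^*}e^{-\pi^2A^{-1}[w]}\,e^{2\pi i\langle w,u\rangle}. \tag{5}$$

**Lemma 1.** *If $\Delta(A)\mu(L)\ge an$ with $a>1$, then*
$$S:=\sum_{v\in L\setminus\{0\}}e^{-A[v]}\ \le\ \varepsilon:=\frac1{(e^{a-1}/a)^N-1}.$$

*Proof.* For nonzero $v\in L$, the AM–GM inequality for the $nk$ eigenvalues of $v^\dagger Av$ gives $A[v]\ge nk\,\Delta(A)\mu(L)\ge aN$. Hence
$$e^{(a-1)N}S\ \le\ \sum_{v\in L}e^{-A[v]/a}\ \le\ a^N(1+S).$$
The first inequality holds term by term, since $(1-1/a)A[v]\ge(a-1)N$. The second follows from (5) at $u=0$: replacing $A$ by $A/a$ multiplies the integral by $a^N$ and increases no term of the dual sum. Now solve for $S$. ∎

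### 3.2 The comparison inequality

By (1), (3) and $V(\Lambda_e^*)=1/V(\Lambda_e)$,
$$\liminf_k\ \tfrac14e^{C_b/n}\mu(\Lambda_b)\ \ge\ \frac{\pi e}{4}\big(d_b\,e^{C_b-R-R'}\big)^{1/n}>n,$$
$$\liminf_k\ \pi^2e^{-C_e/n}\mu(\Lambda_e^*)\ \ge\ \frac{\pi}{e}\big(d_e\,e^{R'-C_e}\big)^{1/n}>n.$$
We may therefore fix constants $a>1$, $c_b<C_b$ and $c_e>C_e$ such that, for all large $k$,
$$\tfrac14e^{c_b/n}\mu(\Lambda_b)\ge an,\qquad \pi^2e^{-c_e/n}\mu(\Lambda_e^*)\ge an. \tag{6}$$
Here $c_e>0$, because (2) and $C(H_e)\ge0$ force $C_e\ge0$. Since $e^{a-1}>a$, the number $\varepsilon$ of Lemma 1 tends to $0$ exponentially. Take $k$ large enough that $\varepsilon<1$, and put
$$K=\frac{1+\varepsilon}{1-\varepsilon}\longrightarrow1 .$$
Let $G$ be the continuous Gaussian on $\mathcal V$ with density $\pi^{-N}e^{-\|x\|^2}$.

**Lemma 2.** *Let $\varphi(x)=\exp(-B[x]+\langle b,x\rangle+c)$, where $B,b\in\mathcal V$ and $c\in\mathbb R$. Suppose that $I+B$ is positive definite and $\Delta(I+B)\le e^{c_e/n}$. Then for every message $m$,*
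$$\mathbb E\,\varphi(X_m)\le K\,\mathbb E\,\varphi(G).$$

*Proof.* Put $A=I+B$. Completing the square shows that $\varphi(x)e^{-\|x\|^2}$ is a positive multiple of a translate of $e^{-A[x]}$. Apply (5) with $L=\Lambda_e$. The term $w=0$ of the dual sum equals $1$. By (6) and Lemma 1, applied to $\pi^2A^{-1}$ and $\Lambda_e^*$, the absolute values of the other terms sum to at most $\varepsilon$. Thus
$$1-\varepsilon\ \le\ \frac{V(\Lambda_e)\sum_{x\in m}\varphi(x)e^{-\|x\|^2}}{\int\varphi(x)e^{-\|x\|^2}\,dx}\ \le\ 1+\varepsilon. \tag{7}$$
This applies in particular to $\varphi=1$. Divide the upper bound for $\varphi$ by the lower bound for $1$. ∎

### 3.3 Three test functions

**Secrecy.** Fix $\mathbf H$ with $C(H_e)\le c_e$. For a given $z$, let $\varphi$ be Eve's likelihood,
$$\varphi(x)=\pi^{-n_enk}e^{-\|z-H_ex\|^2}.$$
Here $B=H_e^\dagger H_e$ and $\Delta(I+B)=e^{C(H_e)/n}$, so Lemma 2 applies. It says that
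$$p_m(z)\le K\,q(z)\qquad\text{for all }m,z,$$
where $p_m$ is the density of $Z$ given $M=m$, and $q$ is the density of $H_eG+W_e$. Consequently, for this $\mathbf H$ and any distribution of $M$,
$$\mathbb I(M;Z)=\mathbb E\ln\frac{p_M(Z)}{q(Z)}-D(P_Z\,\|\,q)\le\ln K,\qquad \mathrm{TV}(p_m,q)=\int(p_m-q)_+\le K-1. \tag{8}$$

**Reliability.** Fix $H_b$ with $C(H_b)\ge c_b$, and put $A=I+H_b^\dagger H_b$. Bob minimizes
$$J(x)=\|x\|^2+\|Y-H_bx\|^2$$
over $x\in\Lambda_b$ and outputs the coset of a minimizer. He can err only if some nonzero $v\in\Lambda_b$ satisfies $J(X_m-v)\le J(X_m)$. Expanding the squares turns this into
$$\langle X_m,v\rangle-\langle W_b,H_bv\rangle\ \ge\ \tfrac12A[v].$$
Apply Markov's inequality, then Lemma 2 with $\varphi(x)=e^{\langle x,v\rangle}$. The event has probability at most
$$e^{-A[v]/2}\;\mathbb Ee^{\langle X_m,v\rangle}\;\mathbb Ee^{-\langle W_b,H_bv\rangle}\ \le\ e^{-A[v]/2}\cdot Ke^{\|v\|^2/4}\cdot e^{\|H_bv\|^2/4}\ =\ Ke^{-A[v]/4}.$$
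By (6), Lemma 1 applies to $A/4$ and $\Lambda_b$. Summing over $v$ gives
$$\mathbb P\{\text{error}\mid M=m\}\le K\varepsilon. \tag{9}$$

**Power and entropy.** Take $\varphi(x)=e^{t\|x\|^2}$ with $0<1-t\le e^{c_e/n}$. Jensen's inequality and Lemma 2 give
$$t\,\mathbb E\|X_m\|^2\ \le\ \ln\mathbb Ee^{t\|X_m\|^2}\ \le\ \ln K-N\ln(1-t)\ \le\ \ln K+\frac{Nt}{1-t}. \tag{10}$$
Both values $t=1/(1\pm N)$ are allowed for large $k$. They yield
$$(N-1)(1-\ln K)\le\mathbb E\|X_m\|^2\le(N+1)(1+\ln K).$$
By (7) with $\varphi=1$, and (1),
$$\mathbb H(X_m)=\mathbb E\|X_m\|^2+\ln\sum_{x\in m}e^{-\|x\|^2}=\mathbb E\|X_m\|^2-N+nkR'+o(1).$$
This proves (d).

### 3.4 Averaging over the fading

Put $\eta_b=\mathbb P\{C(H_b)<c_b\}$ and $\eta_e=\mathbb P\{C(H_e)>c_e\}$. On these exceptional events, bound the error probability and the total variation distance by $1$, and the leakage by $\mathbb H(M)\le nkR$. Elsewhere use (8) and (9). Since $M$ is independent of $\mathbf H$,
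$$\mathbb P\{\text{error}\mid M=m\}\le K\varepsilon+\eta_b,\qquad \mathbb I(M;Z,\mathbf H)=\mathbb I(M;Z\mid\mathbf H)\le\ln K+nkR\,\eta_e .$$
Likewise, the law of $(Z,\mathbf H)$ given $M=m$ is within $K-1+\eta_e$ of the law of $(H_eG+W_e,\mathbf H)$. By (2), $\eta_b\to0$ and $k\eta_e\to0$. This proves (a), (b) and (c). ∎

## 4. Immediate consequences

**Slow convergence for Eve.** If the factor $k$ is dropped from (2), Section 3.4 still gives $\mathbb I(M;Z,\mathbf H)=o(k)$. This is the weak secrecy result of [1]. Statements (a), (c) and (d) remain valid as well.

**Compound and arbitrarily varying channels.** The bounds (8) and (9) hold uniformly over all fixed channels with $C(H_b)\ge C_b$ and $C(H_e)\le C_e$. This gives [1, Theorem VI.2].

**An exact power constraint.** As in [1], statement (d) meets the power constraint asymptotically and in expectation. One can also enforce $\|X\|^2\le N$ for every transmission while keeping (a)–(c).

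Send $\theta X_m$ for a fixed $\theta<1$. Since
$$C(H)+2n\ln\theta\le C(\theta H)\le C(H),$$
the theorem still applies when $\theta$ is close enough to $1$. Put $s=\theta^{-2}$. Markov's inequality and the middle bound in (10), with $t=1-\theta^2$, give
$$\mathbb P\{\|\theta X_m\|^2>N\}\le K(se^{1-s})^N\to0 .$$
On this event, send $0$ instead. The error probability and total variation distance grow by at most the probability of the event. Eve's new output can be simulated from her old output and the indicator of the event. So the leakage grows by at most the entropy of that indicator, which tends to $0$.

## 5. The explicit gap

To apply the theorem to algebraic lattices, one needs lower bounds on $\delta(L)$ and $\delta(L^*)$. In [1], the dual is identified with a codifferent or complementary ideal, separately for number fields and for division algebras. This identification can be skipped. The classical index argument for the norm of an element of an ideal applies directly to the dual.

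**Lemma 3.** *Let $\Gamma\subset\mathcal V$ be a lattice whose nonzero elements are invertible matrices. If $L$ is a lattice with $\Gamma L\subseteq L$, then $\delta(L)$ and $\delta(L^*)$ are both at least $V(\Gamma)^{-1/(2n)}$.*

*Proof.* Let $v\in L$ be nonzero. The map $g\mapsto gv$ is injective on $\Gamma$, so $\Gamma v$ is a sublattice of $L$ of full rank. Right multiplication by $v$ has real determinant $|\det v|^{2n}$ on $\mathcal V$. Hence
$$V(L)\le V(\Gamma v)=|\det v|^{2n}\,V(\Gamma),$$
which is the bound for $L$. The identity $\langle g^\dagger w,x\rangle=\langle w,gx\rangle$ gives $\Gamma^\dagger L^*\subseteq L^*$. Since $V(\Gamma^\dagger)=V(\Gamma)$, the same argument applies to $L^*$. ∎

We quote the same two existence results as [1]. Neither was used in proving the theorem.

- **Martinet [13].** There is an infinite class field tower $F_0\subset F_1\subset\cdots$ of totally complex number fields, unramified and Galois over $F_0$, with common root discriminant $r\approx92.368$.
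- **Luzzi–Vehkalahti [6].** For every $n$, a field $F$ of degree $2k$ in this tower is the centre of a division algebra of degree $n$ that has an order whose standard embedding is a lattice $\Gamma\subset\mathcal V$ with
$$V(\Gamma)\le\beta^{kn(n-1)}(r/2)^{n^2k},\qquad \beta=23^{1/10}.$$

The embedding is a ring homomorphism, so the nonzero elements of $\Gamma$ are invertible. If $\Lambda_e\subset\Lambda_b$ are scaled copies of $\Gamma$, or of nonzero left ideals of $\Gamma$, Lemma 3 allows
$$d_b=d_e=\frac{2^n}{\beta^{n-1}r^n}.$$
Then (4) becomes
$$R<C_b-C_e-2n\ln\frac{n\,r\,\beta^{(n-1)/n}}{\pi}. \tag{11}$$
This is [1, Corollary V.3].

For $n=1$, one can take $\Gamma=\mathcal O_F$, of covolume $2^{-k}|d_F|^{1/2}$, in any sequence of totally complex fields whose root discriminants have finite upper limit $r$. The gap is then $2\ln(r/\pi)$, which is [1, Corollary III.7].

**Nested pairs exist at every rate.** The paper [1] takes $\Lambda_e$ and $\Lambda_b$ to be multiples of $\Gamma$. Real multiples satisfying (1) are nested only when $e^{R/(2n)}$ is an integer. For completeness, we show that ideals realize every $R>0$ in the limit. This suffices, because Section 3 is unchanged if $R$ in (1) is replaced by a sequence tending to $R$.

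Fix a prime $\mathfrak p$ of $F_0$. The number of primes of $F_j$ above $\mathfrak p$ tends to infinity. Otherwise it would be constant from some $j_0$ on, and a prime of $F_{j_0}$ would be inert in every $F_j/F_{j_0}$. These unramified Galois extensions would then be cyclic. They would all lie in the Hilbert class field of $F_{j_0}$, which has finite degree, a contradiction.

Thus the field $F$ of degree $2k$ has a prime $\mathfrak q$ with $\ln\mathrm N(\mathfrak q)=o(k)$. Replacing $\Gamma$ by the order $\mathcal O_F\Gamma$ does not increase its covolume, so assume $\mathcal O_F\subseteq\Gamma$. Take
$$\Lambda_b=\alpha\Gamma,\qquad \Lambda_e=\alpha\,\mathfrak q^{\ell}\,\Gamma .$$
The index is $\mathrm N(\mathfrak q)^{\ell n^2}$, which equals $e^{nkR+o(k)}$ for a suitable integer $\ell$. Choose $\alpha>0$ so that $V(\Lambda_e)$ is as in (1). Hence every positive rate satisfying (11) is achieved, by one sequence of codes for all fading laws satisfying (2).
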